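# Lower Bounds for $k$-median and $k$-means Coresets in Matrix Spaces

Claude

*Autonomous unpublished manuscript*

## Abstract

In $(k,z)$-clustering we look for $k$ centers that minimize the sum, over the input points, of the $z$-th power of the distance to the nearest center. A coreset is a small weighted set on which every choice of centers has the same cost as on the input, up to a factor $1\pm\varepsilon$. For vectors under the $\ell_2$ or $\ell_1$ norm, its size can be independent of the dimension.

We show that this fails for $d\times d$ matrices, and that the obstruction is the existence of locally decodable codes.

- In the nuclear norm, and in every Schatten $p$-norm with $p$ not an even integer, a coreset chosen from the input needs $kd^{1-\delta}/\varepsilon^2$ points for any fixed $\delta>0$. This holds already for $\varepsilon=1/\operatorname{polylog}d$. For $k\ge2$, a coreset made of arbitrary points still needs $kd^{1-\delta}$ of them.
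- The same bounds hold for Gaussians under the Wasserstein distance, positive definite matrices under the affine-invariant metric, and permutations under the Cayley distance. For permutations, the first bound is tight for $k$-median and $k$-means up to $d^\delta$ and polylogarithmic factors.
- For small constant $\varepsilon$ and every $p\notin\{2,4\}$, the Schatten $p$-norm needs more than $\operatorname{polylog}d$ points.

We also give $k$-median coresets of size $\operatorname{poly}(k/\varepsilon)\log d$ for the Schatten $4$-norm, and show that the logarithm is necessary. Thus $k$-median in the Schatten $p$-norm has dimension-free coresets exactly when $p=2$, and coresets of size polylogarithmic in $d$ exactly when $p\in\{2,4\}$.

## 1 Introduction

Center-based clustering summarizes a data set $P$ in a metric space by a set $S$ of at most $k$ centers. The quality of $S$ is measured by
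$$\operatorname{cost}(P,S)=\sum_{x\in P}\min_{c\in S}\operatorname{dist}(x,c)^z .$$
The exponents $z=1$ and $z=2$ give $k$-median and $k$-means. When $P$ is large, one first replaces it by a *coreset*, a small weighted set that approximates this cost for all $S$ at once. The size of the coreset then governs the memory and running time of later computations.

Cohen-Addad, Larsen, Saulpic and Schwiegelshohn [7] studied how small a coreset can be in different metric spaces, and two kinds of behavior appear in their work. In the worst metrics of doubling dimension $D$, the optimal size for $k$-median and $k$-means is $\widetilde\Theta(kD/\varepsilon^2)$. In Euclidean space it is bounded independently of the dimension. The optimal Euclidean bound has since been found up to polylogarithmic factors [8, 15, 16].

The hard metrics of [7] are built for the purpose, which leaves open how other natural high-dimensional spaces behave. Spaces of matrices are the first test. Covariance matrices, quantum states and Gaussian distributions are usually compared by distances defined through a spectrum. These distances have much in common with the vector case. On diagonal matrices the nuclear norm is $\ell_1$, the Schatten norms with $1<p<\infty$ are uniformly convex, and the positive definite cone has nonpositive curvature. We show that none of these properties yields small coresets.

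### 1.1 Our Results

We write $S_p^d$ for the real $d\times d$ matrices with the Schatten $p$-norm, where $1\le p<\infty$. We write $\mathcal G^d$ for the Gaussian measures on $\mathbb R^d$, $\mathcal P^d$ for the positive definite matrices, and $\mathrm{Sym}_d$ for the permutations of $d$ elements. Their metrics are defined in Section 3. Statements about $\mathrm{Sym}_d$ assume $k\le e^{d/40}$. A *subset coreset* is a coreset whose points belong to the input.

| Metric space | Best upper bound | Our result |
|---|---|---|
| $S_2^d$ (Euclidean) | $\widetilde O(k\varepsilon^{-2}\min(k^{1/3},\varepsilon^{-1}))$ [7, 8] | |
| $S_4^d$ | $\widetilde O(kd^2/\varepsilon^2)$ [9] | $\Omega(k\log d)$ and $O(\operatorname{poly}(k/\varepsilon)\log d)$ |
| $S_p^d$, $p=6,8,\dots$ | $\widetilde O(kd^2/\varepsilon^2)$ [9] | at least $k(\log d)^{\omega(1)}$ |
| $S_p^d$, all other $p$ | $\widetilde O(kd^2/\varepsilon^2)$ [9] | $\Omega(kd^{1-\delta}/\varepsilon^2)$ |
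| $\mathcal G^d$, $\mathcal P^d$ | | $\Omega(kd^{1-\delta}/\varepsilon^2)$ |
| $\mathrm{Sym}_d$ | $\widetilde O(kd/\varepsilon^2)$ [9, 11] | $\Omega(kd^{1-\delta}/\varepsilon^2)$ |

*Table 1: Subset coresets for $k$-median. The ranges of $\varepsilon$ are given in the theorems. We know of no earlier lower bound for these spaces that rules out dimension-free coresets.*

Our main result is a lower bound that is nearly linear in $d$.

**Theorem 1.** *Let $X$ be $\mathcal G^d$, $\mathcal P^d$, $\mathrm{Sym}_d$, or $S_p^d$ for a fixed $p$ that is not an even integer. Fix $z\ge1$ and $0<\delta<1$. There is a constant $C$ such that the following holds for all sufficiently large $d$ and all $d^{-1/4}\le\varepsilon\le(\ln d)^{-C}$.*

1. *For every $k$, there is a finite $P\subset X$ for which every $(\varepsilon,k,z)$ subset coreset has at least $kd^{1-\delta}/\varepsilon^2$ points.*
2. *For every $k\ge2$, there is a finite $P\subset X$ for which every $(\varepsilon,k,z)$-coreset has at least $kd^{1-\delta}$ points. This holds even if its points come from an arbitrary metric space containing $X$.*

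In particular, none of these spaces has coresets of size $\operatorname{poly}(k,1/\varepsilon,\log d)$. Part 1 includes $k=1$, so it applies to geometric medians and barycenters.

For constant error we have the following.

**Theorem 2.** *Fix $z\ge1$ and $p\ne2$. There are constants $\varepsilon_0,c>0$ such that, for all sufficiently large $d$ and every $k$, some finite $P\subset S_p^d$ requires $(\varepsilon_0,k,z)$ subset coresets of size at least*
$$ck\log d\quad\text{if }p=4,\qquad\quad k\exp\!\Big(\frac{c\,(\log\log d)^2}{\log\log\log d}\Big)\quad\text{if }p\neq4 .$$
*For $k\ge2$, these bounds hold for coresets made of arbitrary points. The second bound also holds in $\mathcal G^d$, $\mathcal P^d$ and $\mathrm{Sym}_d$.*

The exception at $p=4$ is necessary.

**Theorem 3.** *For $0<\varepsilon<1/2$, every finite $P\subset S_4^d$ has an $(\varepsilon,k,1)$ subset coreset of size $O(k^5\varepsilon^{-32}\log 2d)$.*

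We have not optimized the exponents of $k$ and $\varepsilon$ here.

Our results do not determine the optimal size in the nuclear norm. In the range of Theorem 1, the dependence on $d$ lies between $d^{1-\delta}$ and $d^2$. For constant error the gap is wider, and the next statement gives a reason to expect that good upper bounds will be hard to prove.

**Corollary 4.** *Suppose that for every fixed $\varepsilon>0$, the geometric median in $S_1^d$ has subset coresets of size $d^{o(1)}$. Then for every fixed $q$, binary linear $q$-query locally decodable codes require superpolynomial length.*

To our knowledge, only polynomial lower bounds on this length are known for $q\ge3$; see [1].

### 1.2 Overview of our Techniques

**Lower bounds.** We want many input points $x_1,\dots,x_n$ such that, for every sign vector $b$, some center $c_b$ is at one distance from the points with $b_i=1$ and at a noticeably different distance from the rest. After normalization, a Schatten distance is an average over $d$ singular values. A single sign $b_i$ must therefore affect a large part of the spectrum of $x_i-c_b$, and this must hold for all $i$ simultaneously.

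A locally decodable code has this kind of redundancy. For each $i$, its positions split into short blocks, and the product of the signs in each block is $b_i$. We write the codeword on the diagonal of $c_b$. We let $x_i$ be the permutation matrix whose cycles are the blocks for $i$. On a block of length $q$, the eigenvalues of $c_bx_i$ are then the $q$-th roots of $b_i$. Flipping $b_i$ rotates the whole spectrum by $\pi/q$.

Each of our matrix distances is determined by a sum $\sum_l\phi(\theta_l)$ over the arguments of these eigenvalues. The effect of the rotation is governed by the Fourier coefficients of $\phi$ at odd multiples of $q$. For the Schatten $p$-norm, $\phi(\theta)=|1-e^{i\theta}|^p$.

If $p$ is not an even integer, these coefficients decay polynomially. We can then afford $q=\operatorname{polylog}d$, for which Reed–Muller codes give $n=d^{1-\delta}$. If $p$ is even, the coefficients vanish beyond $p/2$. So $p=4$ detects two-query codes, which carry $\log d$ bits, while $p=6$ detects three-query codes, which carry many more.

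**Upper bound.** For symmetric matrices, all but one of the terms of $\|x-c\|_4^4$ are inner products of a power of $x$ with a power of $c$. The remaining term is $\operatorname{tr}(xcxc)$. We control it by interpolating between a trivial estimate and the matrix Khintchine inequality, which costs one factor of $\log d$.

## 2 Related Work

Importance sampling for clustering was developed by Langberg and Schulman [19] and by Feldman and Langberg [11]. For finite and doubling metrics, see the upper bounds in [9, 11] and the lower bounds in [7, 15]. Bounds in terms of VC dimension appear in [6]. Dimension-free Euclidean $k$-median coresets are due to Sohler and Woodruff [22]. For $\ell_1$ they follow from the kernel coresets of [17], as noted in [5].

Several of our ingredients have precedents.

- Verbin and Yu [25] encode parities in cycle lengths to prove streaming lower bounds.
- Spectra of small gadgets were used in streaming lower bounds for Schatten norms in [3, 21]. Li and Woodruff [21] found a similar distinction between even integers and other values of $p$.
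- Briët, Naor and Regev [4] used locally decodable codes to show that certain projective tensor products fail to have finite cotype.
- Lemma 5 adapts the argument of Hu, Huang, Li and Xu [15], who subtract opposite queries and choose one sign per group.

The streaming bounds do not by themselves bound the number of points in a coreset, since one of their matrices already takes at least $d$ bits to store.

### 2.1 Roadmap

Section 3 fixes notation. Section 4 proves Theorem 1. Section 5 proves Theorem 2 and Corollary 4. Section 6 gives the construction for Theorem 3.

## 3 Preliminaries

**Definition 1.** An $(\varepsilon,k,z)$*-coreset* for $P\subset X$ consists of a finite set $\Omega$, weights $w_y\ge0$ and an offset $\Delta\in\mathbb R$ such that
$$\Big|\Delta+\sum_{y\in\Omega}w_y\operatorname{dist}(y,S)^z-\operatorname{cost}(P,S)\Big|\le\varepsilon\operatorname{cost}(P,S)$$
for every $S\subset X$ with $1\le|S|\le k$.

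Our lower bounds allow any offset. Our upper bound uses $\Delta=0$. Hidden constants may depend on $p$, $z$ and $\delta$.

The four metrics are the following.

- In $S_p^d$, the norm $\|A\|_p$ is the $\ell_p$ norm of the singular values of $A$. The case $p=1$ is the nuclear norm, and $\|A\|_\infty$ denotes the operator norm.
- $\mathcal G^d$ consists of the possibly degenerate Gaussian measures on $\mathbb R^d$, with the 2-Wasserstein distance. If $g$ is a standard Gaussian vector, the squared distance between the laws of $Ag$ and $Bg$ is $\|A\|_2^2+\|B\|_2^2-2\|A^{\mathsf T}B\|_1$ [12].
- In $\mathcal P^d$, we have $\operatorname{dist}(A,B)^2=\sum_l\ln^2\lambda_l$, where the $\lambda_l$ are the eigenvalues of $A^{-1}B$.
- In $\mathrm{Sym}_d$, the distance between $\sigma$ and $\tau$ is the least number of transpositions turning one into the other. It equals $d$ minus the number of cycles of $\sigma^{-1}\tau$.

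We use two standard facts. Khintchine's inequality states that $\mathbb E|\sum_g a_gv_g|\ge\|a\|_2/\sqrt2$ for independent uniform signs $v_g$. The Gilbert–Varshamov bound gives at least $e^{M/8}$ vectors in $\{\pm1\}^M$ at pairwise Hamming distance at least $M/4$.

## 4 Lower Bounds for Small Error

The proof has three steps. We first describe a configuration that forces large coresets in any metric space. We then construct codes, and finally turn codes into such configurations.

### Step One: From Sign Patterns to Coresets

**Definition 2.** Let $\mathcal B\subseteq\{\pm1\}^E$. A metric space *realizes $k$ copies of $\mathcal B$ with gap $\gamma>0$* if it contains points $x_{j,e}$ and $c_{j,b}$, for $j\in[k]$, $e\in E$ and $b\in\mathcal B$, with the following property. There are reals $A>0$ and $B$ with $\gamma A\le|B|\le A$ such that
$$\operatorname{dist}(x_{j,e},c_{j,b})^z=A+Bb_e,\qquad \operatorname{dist}(x_{j,e},c_{j',b})^z\ge A+|B|\quad\text{for }j'\ne j .$$

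We apply this to the rank-one sign patterns
$$\mathcal R_{n,G}=\big\{u\otimes v: u\in\{\pm1\}^n,\ v\in\{\pm1\}^G\big\},\qquad (u\otimes v)_{i,g}=u_iv_g.$$
Note that $\mathcal R_{n,1}$ is the whole cube $\{\pm1\}^n$. In $\mathcal R_{n,G}$ each coordinate takes both signs, and any two coordinates differ on some pattern. Hence the points $x_{j,e}$ are distinct. They form our input $P$.

**Lemma 5.** *Suppose that $X$ realizes $k$ copies of $\mathcal R_{n,G}$ with gap $\gamma$, and that $G<\gamma^2/(8\varepsilon^2)$. Then every $(\varepsilon,k,z)$ subset coreset of $P$ has more than $knG/2$ points.*

*Proof.* Suppose that a subset coreset omits at least half of $P$. Give the omitted points weight $0$, and let $a_{j,i,g}$ be the weight of $x_{j,(i,g)}$ minus $1$.

For $u_1,\dots,u_k\in\{\pm1\}^n$ and $v\in\{\pm1\}^G$, consider the centers $c_{j,u_j\otimes v}$. Each input point is served by the center of its own copy. The signed error of the coreset is therefore
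$$\Delta+A\sum a_{j,i,g}+B\sum a_{j,i,g}u_{j,i}v_g .$$
Negating all $u_j$ changes only the sign of the last term. The true costs of the two solutions add up to $2knGA$. Subtracting their errors gives
$$\Big|\sum a_{j,i,g}u_{j,i}v_g\Big|\le\varepsilon knG/\gamma .\tag{1}$$

Let $o_{j,i}\le G$ be the number of omitted points with indices $j,i$. For uniformly random $v$, Khintchine's inequality gives
$$\mathbb E\sum_{j,i}\Big|\sum_g a_{j,i,g}v_g\Big|\ge\sum_{j,i}\sqrt{\frac{o_{j,i}}2}\ge\sum_{j,i}\frac{o_{j,i}}{\sqrt{2G}}\ge kn\sqrt{G/8}.$$
Fix a $v$ that attains at least this value, and let $u_{j,i}$ be the sign of the corresponding inner sum. Then (1) gives $G\ge\gamma^2/(8\varepsilon^2)$, a contradiction. ∎

With two centers per copy we can also handle coreset points outside the input.

**Lemma 6.** *Let $k\ge2$. Suppose that $X$ realizes $\lfloor k/2\rfloor$ copies of $\{\pm1\}^n$ with gap $\gamma$, and that $\varepsilon\le\gamma/32$. Then every $(\varepsilon,k,z)$-coreset of $P$, with points in any metric space containing $X$, has at least $\lfloor k/2\rfloor n/24$ points.*

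*Proof.* Put $M=\lfloor k/2\rfloor n$. A vector $b\in\{\pm1\}^M$ selects one center in each copy. Call this set of centers $S_b$, and define
$$F(b)=\big(w_y\operatorname{dist}(y,S_b)^z\big)_{y\in\Omega}\in\mathbb R^{\Omega}.$$
By the identity $|s-t|=s+t-2\min(s,t)$,
$$\operatorname{cost}(P,S_b)+\operatorname{cost}(P,S_{b'})-2\operatorname{cost}(P,S_b\cup S_{b'})=2|B|\,H(b,b'),$$
where $H$ is the Hamming distance. Evaluated on the coreset, the same combination equals $\|F(b)-F(b')\|_1$, because the offsets cancel. Each true cost is at most $2AM$. So the two values differ by at most $8\varepsilon AM\le|B|M/4$.

Take at least $e^{M/8}$ vectors at pairwise Hamming distance at least $M/4$. Their images under $F$ have pairwise $\ell_1$ distances between $|B|M/4$ and $9|B|M/4$. Comparing volumes of balls shows that there are at most $19^{|\Omega|}$ such images. Hence $|\Omega|\ge M/(8\ln19)\ge M/24$. ∎

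### Step Two: Codes

**Definition 3.** A $(q,\eta)$*-partition code* of length $N$ for $\mathcal B\subseteq\{\pm1\}^E$ assigns a word $s^b\in\{\pm1\}^N$ to each $b\in\mathcal B$. It also assigns to each $e\in E$ a partition of $[N]$ into blocks of size $q$, such that:

- exactly an $\eta$ fraction of the blocks $T$ satisfy $\prod_{y\in T}s^b_y=b_e$ for all $b$;
- the other blocks satisfy $\prod_{y\in T}s^b_y=1$ for all $b$.

The next lemma is the usual decoding of Reed–Muller codes along lines [2].

**Lemma 7.** *Let $Q\ge4$ be a power of two, let $m\ge1$, and put $n=\binom{m+Q-2}{m}$. For every $G\le n$, the family $\mathcal R_{n,G}$ has a $(2Q-2,1)$-partition code of length $2(Q-1)Q^m$.*

*Proof.* Let $\mathbb F$ be the field with $Q$ elements, and let $\chi:\mathbb F\to\{\pm1\}$ be a nontrivial additive character. The polynomials of total degree at most $Q-2$ form an $n$-dimensional space of functions on $\mathbb F^m$. So there are points $a_1,\dots,a_n$ at which their values can be prescribed freely.

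For $u\in\{\pm1\}^n$, choose such a polynomial $f$ with $\chi(f(a_i))=u_i$ for all $i$. Encode $u$ by writing $\chi(f(y))$ at each position $(t,y)\in\mathbb F^*\times\mathbb F^m$.

For fixed $i$, the sets $\{(t,a_i+th):t\in\mathbb F^*\}$ with $h\in\mathbb F^m$ partition the positions. A univariate polynomial of degree at most $Q-2$ sums to zero over $\mathbb F$. In characteristic two this gives
$$\sum_{t\ne0}f(a_i+th)=f(a_i).$$
Thus the product of the signs in each block is $u_i$.

For each pattern in $\mathcal R_{n,G}$, fix a representation $u\otimes v$. Pad $v$ with ones to length $n$, and concatenate the encodings of $u$ and $v$. For the coordinate $(i,g)$, match the blocks for $i$ in the first half with the blocks for $g$ in the second half. The union of a matched pair has size $2Q-2$ and product $u_iv_g$. ∎

### Step Three: From Codes to Matrices

Fix a $(q,\eta)$-partition code with $q\ge2$ and length $N\le d/40$. Let $D_b=\operatorname{diag}(s^b)$. Let $X_e$ be a permutation matrix whose cycles are the blocks for $e$.

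The orthogonal matrix $D_bX_e$ is block diagonal. On a block whose signs have product $\sigma$, its characteristic polynomial is $\lambda^q-\sigma$. Write $e^{i\theta_1},\dots,e^{i\theta_N}$ for the eigenvalues of $D_bX_e$.

Let $\phi\ge0$ be an even $2\pi$-periodic function with an absolutely convergent Fourier series $\sum_r\widehat\phi(r)e^{ir\theta}$. Let $\phi_+$ and $\phi_-$ be its averages over the arguments of the $q$-th roots of $1$ and of $-1$. Then
$$\frac1N\sum_l\phi(\theta_l)=\begin{cases}\phi_+&\text{if }b_e=1,\\ \phi_+-\eta(\phi_+-\phi_-)&\text{if }b_e=-1.\end{cases}\tag{2}$$
Averaging the Fourier series term by term gives
$$\phi_+-\phi_-=4\sum_{j\ge1,\ j\text{ odd}}\widehat\phi(jq).\tag{3}$$

**Lemma 8.** *Suppose that $\mathcal B$ has a $(q,\eta)$-partition code with $q\ge2$ and length $N\le d/40$. Then each space below realizes $k$ copies of $\mathcal B$ with gap $\Omega(\eta\,g(q))$.*

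| Space | $g(q)$ |
|---|---|
| $S_p^d$, with $p$ not an even integer and $q>p/2$ | $q^{-p-1}$ |
| $S_p^d$, with $q=2$ and $p\ne2$, or $q=3$ and $p\notin\{2,4\}$ | $1$ |
| $\mathcal G^d$ | $q^{-2}$ |
| $\mathcal P^d$ | $1/(q\ln^2q)$ |
| $\mathrm{Sym}_d$ | $1/q$ |

*Proof.* In each case we map $X_e$ to an input point and $D_b$ to a center. A fixed power $t$ of their distance will take one of two values, according to $b_e$. If the smaller value is at most $1-h$ times the larger, then the gap for $z$-th powers is at least $\frac12\min(1,z/t)\,h$. When $\operatorname{dist}^t=\sum_l\phi(\theta_l)$, equation (2) lets us take
$$h=\eta\,|\phi_+-\phi_-|/\max\phi .$$

*Schatten norms.* We use $X_e$ and $D_b$ themselves, padded with zeros. The matrix $D_bX_e-I$ is normal, so
$$\|X_e-D_b\|_p^p=\|D_bX_e-I\|_p^p=\sum_l\phi(\theta_l),\qquad\phi(\theta)=|1-e^{i\theta}|^p\le2^p .$$
The Fourier coefficients of this function are classical. For $r>p/2$, the reflection formula for $\Gamma$ puts them in the form
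$$\widehat\phi(r)=\frac{(-1)^r\,\Gamma(p+1)}{\Gamma(1+\frac p2+r)\,\Gamma(1+\frac p2-r)}=-\frac{\Gamma(p+1)\sin(\pi p/2)}{\pi}\cdot\frac{\Gamma(r-\frac p2)}{\Gamma(r+1+\frac p2)} .\tag{4}$$
If $p$ is not an even integer, these numbers have a common sign and absolute value $\Theta(r^{-p-1})$. The first row follows from (3).

For the second row we compute directly:
$$q(\phi_+-\phi_-)=\begin{cases}2^p-2\cdot2^{p/2}&\text{if }q=2,\\ 2\cdot3^{p/2}-2-2^p&\text{if }q=3.\end{cases}$$
The first expression vanishes only at $p=2$. The second vanishes at $p=2$ and $p=4$. It has no other zero, since a nonzero combination of three real exponentials has at most two zeros.

To obtain $k$ copies, translate copy $j$ by $jLI$ for a sufficiently large $L$.

*Gaussians.* Map an orthogonal matrix $O$ to the law of $(g,Og,0)\in\mathbb R^d$, where $g$ is a standard Gaussian vector in $\mathbb R^N$. The squared distance between the images of $X_e$ and $D_b$ is $4N-2\|I+D_bX_e\|_1$. So we have $\phi(\theta)=4-2|1+e^{i\theta}|\le4$. By (4) with $p=1$,
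$$\widehat\phi(r)=\frac{8(-1)^r}{\pi(4r^2-1)}\qquad(r\ge1).$$
All terms of (3) have sign $(-1)^q$, and hence $|\phi_+-\phi_-|=\Omega(q^{-2})$. The copies are obtained by translating the means far apart.

*Positive definite matrices.* For orthogonal $O$, put
$$M(O)=\begin{pmatrix}\sqrt{1+q^2}\,I&qO^{\mathsf T}\\ qO&\sqrt{1+q^2}\,I\end{pmatrix}.$$
This matrix is positive definite. We pad it with an identity block to reach dimension $d$.

Conjugation by $\operatorname{diag}(I,D_b)$ takes $M(D_b)$ and $M(X_e)$ to $M(I)$ and $M(D_bX_e)$. After diagonalizing $D_bX_e$, the matrix $M(I)^{-1}M(D_bX_e)$ splits into $2\times2$ blocks. Each has determinant $1$ and trace $2+2q^2(1-\cos\theta_l)$. The squared distance is therefore $\sum_l\phi(\theta_l)$, where
$$\phi(\theta)=2s^2,\qquad\cosh s=1+q^2(1-\cos\theta).$$
This function is smooth, and $\max\phi=O(\ln^2q)$.

Multiply the identity $\int_0^\infty(\cosh v+\cosh s)^{-1}dv=s/\sinh s$ by $4\sinh s$ and integrate in $s$. This gives
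$$\phi(\theta)=4\int_0^\infty\ln\frac{\cosh v+\cosh s}{\cosh v+1}\,dv .$$
Define $\tau(v)>0$ by $\cosh\tau=1+(1+\cosh v)/q^2$, so that $\cosh v+\cosh s=q^2(\cosh\tau-\cos\theta)$. For $r\ge1$, the $r$-th Fourier coefficient of $\ln(\cosh\tau-\cos\theta)$ is $-e^{-r\tau}/r$. Hence
$$\widehat\phi(r)=-\frac4r\int_0^\infty e^{-r\tau(v)}\,dv<0 .$$
For $v\le1$ we have $\tau(v)\le3/q$, so $|\widehat\phi(q)|\ge4e^{-3}/q$. The bound follows from (3).

To obtain the copies, multiply copy $j$ by $e^{jL}$. This preserves distances within each copy, and the distances between copies tend to infinity with $L$.

*Permutations.* A signed permutation matrix permutes the $2N$ signed coordinate vectors. In this action, a block of $D_bX_e$ contributes two cycles if its sign product is $1$, and one cycle otherwise. So the distance between $X_e$ and $D_b$ is $2N-2N/q$ if $b_e=1$, and it is larger by $\eta N/q$ if $b_e=-1$. We may take $h=\eta/(2q)$.

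For the copies, reserve $T=\lfloor d/4\rfloor\ge8N$ disjoint pairs among the remaining elements. By the Gilbert–Varshamov bound, there are at least $e^{T/8}\ge e^{d/40}\ge k$ sets of pairs, any two of which differ in at least $T/4\ge2N$ pairs. Every permutation in copy $j$ also swaps the pairs in the $j$-th set. Distances within a copy are unchanged, and distances between copies are at least $2N$. ∎

### Combining it All

*Proof of Theorem 1.* Let $Q$ be the power of two with $(\ln d)^{4/\delta}\le Q<2(\ln d)^{4/\delta}$. Let $m$ be the largest integer with $80Q^{m+1}\le d$. For large $d$ we have $2\le m\le\ln d\le Q^{\delta/4}$ and $Q^m>d/(80Q^2)$. Therefore
$$n=\binom{m+Q-2}{m}\ge(Q/m)^m\ge Q^{m(1-\delta/4)}\ge d^{1-\delta/2}.$$

The codes of Lemma 7 have length at most $d/40$ and block size $2Q-2=\operatorname{polylog}d$. By Lemma 8, for a suitable constant $C$ and every $G\le n$, the space $X$ realizes $k$ copies of $\mathcal R_{n,G}$ with gap $\gamma=(\ln d)^{1-C}$. For large $d$, the assumption $\varepsilon\le(\ln d)^{-C}$ gives $\varepsilon\le\gamma/32$.

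For part 1, take $G=\lfloor\gamma^2/(9\varepsilon^2)\rfloor$. Then $1\le G\le\sqrt d\le n$. By Lemma 5, a subset coreset has more than
$$\frac{knG}2\ge\frac{kn\gamma^2}{36\,\varepsilon^2}\ge\frac{kd^{1-\delta}}{\varepsilon^2}$$
points. For part 2, take $G=1$. Lemma 6 gives at least $kn/72\ge kd^{1-\delta}$ points. ∎

## 5 Lower Bounds for Constant Error

### 5.1 Technical Lemmas

A binary linear $q$-query locally decodable code is a linear map $\mathbb F_2^n\to\mathbb F_2^N$ with the following property. After a small constant fraction of a codeword is corrupted, any message bit can still be recovered with probability $1/2+\Omega(1)$ by reading $q$ positions. We use two known results.

**Lemma 9** (Katz and Trevisan [18]; Goldreich, Karloff, Schulman and Trevisan [13]). *For such a code and each $i\in[n]$, there are at least $\beta N$ pairwise disjoint sets of at most $q$ positions, each of which sums to the $i$-th message bit in every codeword. The constant $\beta>0$ depends only on $q$, the corrupted fraction and the success probability.*

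**Theorem 10** (Efremenko [10]). *There are binary linear $3$-query locally decodable codes of length $\exp\exp O(\sqrt{\log n\log\log n})$.*

These codes are easily put in the form of Definition 3.

**Lemma 11.** *For $q\ge2$, a code as in Lemma 9 yields a $(q,\eta)$-partition code for $\{\pm1\}^n$ with length $2qN$ and $\eta\ge\beta$.*

*Proof.* Write bits as signs. The new word consists of two copies of the codeword, followed by $(2q-2)N$ padding positions equal to $1$.

For each $i$, keep exactly $\lceil\beta N\rceil$ of the sets from Lemma 9. Each kept set gives two blocks, one in each copy. Each position outside the kept sets gives one block, formed by its two copies. Fill these blocks up to size $q$ with padding, which uses at most $2q-2$ padding positions per original position. Split the unused padding into further blocks.

There are $2N$ blocks in total. Exactly $2\lceil\beta N\rceil$ of them have product $b_i$, and the others have product $1$. ∎

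### 5.2 Proofs of Theorem 2 and Corollary 4

*Proof of Theorem 2.* For $p=4$, use the Hadamard code $s^b_y=\prod_{i:y_i=1}b_i$, indexed by $y\in\mathbb F_2^n$. The pairs $\{y,y+e_i\}$ make it a $(2,1)$-partition code. We may take $n=\lfloor\log_2(d/40)\rfloor$.

In all other cases, apply Lemma 11 to the codes of Theorem 10. This gives a $(3,\Omega(1))$-partition code of length at most $d/40$ with
$$\log n=\Omega\big((\log\log d)^2/\log\log\log d\big).$$

In both cases, Lemma 8 realizes $k$ copies of $\{\pm1\}^n$ with a constant gap $\gamma$. Put $\varepsilon_0=\gamma/32$. The claims follow from Lemma 5 with $G=1$ and from Lemma 6. ∎

*Proof of Corollary 4.* We may assume $q\ge2$. Take a binary linear $q$-query locally decodable code with $n$ message bits and length $N$. By Lemmas 11 and 8, the space $S_1^d$ with $d=80qN$ realizes $\{\pm1\}^n$ with a constant gap. By Lemma 5, for some constant $\varepsilon$, every subset coreset for the geometric median of this instance has more than $n/2$ points. The hypothesis then gives $n\le N^{o(1)}$. ∎

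## 6 Algorithm

In this section $\|\cdot\|$ is the Schatten $4$-norm and $z=1$. The map $A\mapsto2^{-1/4}\begin{pmatrix}0&A\\A^{\mathsf T}&0\end{pmatrix}$ is a linear isometry. After doubling $d$, we may therefore assume that all inputs and centers are symmetric. The $\sigma_i$ below are independent uniform signs.

### 6.1 A Structural Lemma

**Lemma 12.** *Let $y_1,\dots,y_m$ be symmetric with $\|y_i\|\le1$. Let $W(y,c)$ be a product of four factors, each equal to $y$ or $c$. Then*
$$\mathbb E\sup_{\|c\|\le1}\Big|\sum_i\sigma_i\operatorname{tr}W(y_i,c)\Big|=O\big(m^{3/4}\log^{1/4}2d\big).$$

*Proof.* Up to cyclic rotation, $W$ is $ycyc$ or $y^jc^{4-j}$ for some $0\le j\le4$.

For $j=0$ and $j=4$, the expectation is at most $\sqrt m$. For $j=1,2,3$, Hölder's inequality bounds it by $\mathbb E\|\sum_i\sigma_iy_i^j\|_{4/j}$. The Schatten $r$-norm has type $\min(r,2)$ [23]. In particular, a random signed sum of $m$ matrices of norm at most one has expected norm $O_r(m^{1/\min(r,2)})$. With $r=4/j\ge4/3$, this is $O(m^{3/4})$.

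It remains to treat $ycyc$. For symmetric $a$ and complex $\zeta$, obtain $a^{[\zeta]}$ by replacing each nonzero eigenvalue $\lambda$ with $\operatorname{sign}(\lambda)|\lambda|^\zeta$. If $\|a\|\le1$, then $\|a^{[it]}\|_\infty\le1$ and $\|a^{[2+it]}\|_2\le1$ for all real $t$. Consider
$$f(\zeta)=\sum_l\sigma_l\operatorname{tr}\Big(y_l^{[2\zeta]}\,c^{[2-2\zeta]}\,y_l^{[2\zeta]}\,c^{[2-2\zeta]}\Big).$$
This function is analytic and bounded on the strip $0\le\operatorname{Re}\zeta\le1$, and $f(1/2)$ is the sum we want to bound.

On the line $\operatorname{Re}\zeta=1$, Hölder's inequality gives $|f|\le m$. On the line $\operatorname{Re}\zeta=0$, we have $|f(it)|\le\Lambda_t$. Here $\Lambda_t$ is the norm of the operator
$$a\mapsto\sum_l\sigma_l\,y_l^{[2it]}\,a\,y_l^{[2it]}$$
on the $d^2$-dimensional Hilbert space of complex matrices. This operator is a random signed sum of $m$ contractions, so the matrix Khintchine inequality [24] gives $\mathbb E\Lambda_t\le\sqrt{2m\ln(2d^2)}$.

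Hirschman's form of the three lines theorem [14] states that, for a fixed probability measure $\omega$ on $\mathbb R$,
$$\ln|f(1/2)|\le\tfrac12\int\ln|f(it)|\,d\omega(t)+\tfrac12\int\ln|f(1+it)|\,d\omega(t).$$
By Jensen's inequality, $|f(1/2)|\le\big(m\int\Lambda_t\,d\omega(t)\big)^{1/2}$. This bound does not depend on $c$, and its expectation is $O(m^{3/4}\log^{1/4}2d)$. ∎

### 6.2 Proof of Theorem 3

**Sampling.** Partition $P$ according to an optimal $k$-median solution. We sample each cluster separately, in the manner of [11, 19].

Consider a cluster $P'$ with $n$ points, and translate its center to $0$. Let $\rho$ be the average norm of its points. If $\rho=0$, keep one point with weight $n$. Otherwise put $r(x)=\|x\|+\rho$, and draw $x_1,\dots,x_m$ independently, with $x$ chosen with probability $r(x)/(2n\rho)$. Give $x_i$ the weight $2n\rho/(m\,r(x_i))$.

For a function $f$ on $P'$, let $\operatorname{dev}(f)$ be the absolute difference between its sample mean and its expectation. The error of the sample on a solution $S$ is $2n\rho\operatorname{dev}(g_S)$, where $g_S(x)=\operatorname{dist}(x,S)/r(x)$.

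Let $h_c(x)$ be $\|x-c\|/r(x)$ truncated to the interval $[\varepsilon,1/\varepsilon]$. Define
$$Z=\operatorname{dev}(\rho/r)+\sup_{1\le|S|\le k}\operatorname{dev}\Big(\min_{c\in S}h_c\Big).$$

**A sample with $Z\le\varepsilon$ suffices.** Let $D=\operatorname{dist}(0,S)$. There are two cases.

- If $D\le\rho/\varepsilon$, then $g_S\le1/\varepsilon$. So $g_S$ is within $\varepsilon$ of $\min_{c\in S}h_c$, and $\operatorname{dev}(g_S)\le3\varepsilon$.
- If $D>\rho/\varepsilon$, we use $|g_S-D/r|\le1$. This gives $\operatorname{dev}(g_S)\le2+\varepsilon D/\rho\le3\varepsilon D/\rho$.

By the triangle inequality, $nD\le n\rho+\operatorname{cost}(P',S)$. The error on the cluster is therefore at most
$$6\varepsilon(n\rho+nD)\le6\varepsilon\big(2n\rho+\operatorname{cost}(P',S)\big).$$
Over all clusters, the terms $n\rho$ add up to the optimal cost. So the total error is at most $18\varepsilon\operatorname{cost}(P,S)$.

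**Bounding $\mathbb EZ$.** Since $0<\rho/r\le1$, the first term of $Z$ has expectation at most $m^{-1/2}$. For the second term we use symmetrization, the contraction principle and Lévy's inequality; see [20].

The identity $2\min(s,t)=s+t-|s-t|$ and the contraction principle show that the Rademacher average of a minimum of two classes is at most the sum of their averages. Our class also contains a constant function, so both one-sided suprema of the deviation are nonnegative. Symmetrization thus bounds the expectation of the second term by
$$\frac{4k}m\,\mathbb E\sup_c\sum_i\sigma_ih_c(x_i).\tag{5}$$

Fix the sample and order it by increasing $r(x_i)$. Write $c=\|c\|\,\bar c$ with $\|\bar c\|=1$, and put
$$y_i=\frac{x_i}{r(x_i)},\qquad t_i=\min\Big(\frac{\|c\|}{r(x_i)},\frac2\varepsilon\Big).$$
Then $h_c(x_i)=\psi(\|y_i-t_i\bar c\|^4)$, where $\psi(u)$ is $u^{1/4}$ truncated to $[\varepsilon,1/\varepsilon]$. Indeed, this is immediate when $t_i<2/\varepsilon$, and otherwise both sides equal $1/\varepsilon$. The function $\psi$ is $\varepsilon^{-3}$-Lipschitz, so the contraction principle removes it at the cost of a factor $\varepsilon^{-3}$.

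Next, $\|y_i-t_i\bar c\|^4=\operatorname{tr}(y_i-t_i\bar c)^4$ is a sum of $16$ terms of the form $\pm t_i^{\,j}\operatorname{tr}W(y_i,\bar c)$, with $j\le4$. For every $c$, the sequence $t_i$ is nonnegative and nonincreasing. Summation by parts gives
$$\Big|\sum_i\sigma_it_i^{\,j}\operatorname{tr}W(y_i,\bar c)\Big|\le(2/\varepsilon)^4\max_{l\le m}\Big|\sum_{i\le l}\sigma_i\operatorname{tr}W(y_i,\bar c)\Big| .$$
Take the supremum over $\bar c$ and then the expectation. By Lévy's inequality, the maximum over $l$ costs a factor of at most $2$. Lemma 12 and (5) now give
$$\mathbb EZ=O\Big(k\,\varepsilon^{-7}\Big(\frac{\log2d}{m}\Big)^{1/4}\Big).$$

For a suitable $m=O(k^4\varepsilon^{-32}\log2d)$, each cluster therefore has a sample with $Z\le\varepsilon$. Taking the union of these samples and rescaling $\varepsilon$ proves the theorem. ∎
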